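# Minimal NFAs for Unary and Finite Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the complexity of nfa minimization for unary languages and for finite languages. In both cases it is $\Sigma_2^p$-complete to decide whether a language has a nondeterministic acceptor with at most $k$ states, even if the language is given by a deterministic automaton. For finite languages, two letters suffice. Our reductions can be read through the description of nfas by generating sets of semilattices of languages. Only join-irreducible languages cost a state, and we arrange that it is hard to tell whether a language is a join of others already paid for.

## 1 Introduction

Nondeterministic finite automata (nfas) can be exponentially more succinct than deterministic ones (dfas), but the saving is hard to find. Deciding whether a language has an nfa with at most $k$ states is PSPACE-complete, even if a dfa is given [9]. Two classical families escape this bound, the *unary* and the *finite* languages. For both, equivalence of nfas lies in coNP [13], so minimization lies in $\Sigma_2^p$.

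The known lower bounds stop short of this class. For unary dfas the question goes back to Jiang, McDowell and Ravikumar [8], who treated dfas consisting of a single cycle. There the problem is in NP, and it is not in P unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. For unary nfas it is coNP-hard [13] and hard to approximate [5,6]. For finite languages it is NP-hard [1], and Gruber and Holzer [7] raised this to DP-hardness, leaving a gap to $\Sigma_2^p$ for both families. To the best of our knowledge these gaps have remained open, and for unary dfas not even NP-hardness was known.

Here we close both gaps. Our reductions can be read through the algebraic view of Myers, Milius and Urbat [10]: an nfa for $L$ is an extension of the semilattice generated by the derivatives of $L$, and its states are the join-irreducibles. A part of $L$ is thus free of charge once it is a join of languages needed anyway. This can be a hard question although $L$ has a small dfa, because the extension may be exponentially larger than that dfa. Our main result shows that this happens over a single letter:

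**Theorem.** Given a unary dfa and a number $k$, it is $\Sigma_2^p$-complete to decide whether an equivalent nfa with at most $k$ states exists.

In particular, the NP bound for cycles does not extend to all unary dfas unless the polynomial hierarchy collapses. The same principle, with a different encoding, handles the second family:

**Theorem.** Given a dfa for a finite language over $\{0,1\}$ and a number $k$, it is $\Sigma_2^p$-complete to decide whether an equivalent nfa with at most $k$ states exists.

Section 6 draws consequences for nondeterministic inputs, for testing minimality, and for the syntactic complexity measure of [10]. Proofs that are only sketched in the main text are given in full in the Appendix.

## 2 Preliminaries

*Automata.* An nfa may have several initial states. We write $\mathrm{ns}(L)$ for the least number of states of an nfa accepting $L$, and $w^{-1}L=\{v: wv\in L\}$ for a *derivative* of $L$. A unary word $a^x$ is identified with its length $x\in\mathbb N$.

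*Graphs.* A *component* of an nfa is a strongly connected component containing a cycle. Its *period* is the greatest common divisor of its cycle lengths, and is at most its number of states.

**Lemma 2.1.** *In a component with $s$ states and period $g$, every state lies on a closed walk of length $c$ for each multiple $c\ge 2s^2$ of $g$.*

*Proof.* Take a closed walk of length at most $s^2$ through all states. The simple cycles have lengths at most $s$, with greatest common divisor $g$. By Schur's bound [4], every multiple of $g$ that is at least $s^2$ is a sum of such lengths. Insert the corresponding cycles into the walk. ∎

*Primes.* For all large $R$, the interval $[R,2R]$ contains at least $\sqrt R$ primes.

*Complexity.* The upper bound in both theorems is known [7], and it also holds for nfa inputs.

**Lemma 2.2.** *Given an nfa $N$ accepting a unary or a finite language $L$, the problem $\mathrm{ns}(L)\le k$ is in $\Sigma_2^p$.*

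*Proof.* We may assume $k<|N|$. Guess an nfa with at most $k$ states, acyclic if $L$ is finite. In the finite case, inequivalence is witnessed by a word shorter than $|N|$. In the unary case it is witnessed by a length below $2^{|N|+k}$, which is checked by repeated squaring of boolean matrices. ∎

## 3 Bases and Hitting Sets

This section provides a description of nfas by sets of languages, in which we phrase the lower bound of Section 5, and a $\Sigma_2^p$-hard problem of a convenient shape, shared by our reductions.

**Definition 3.1 (Basis).** A *basis* for $L\subseteq\Sigma^*$ is a finite set $\mathcal B$ of languages such that $L$, and $a^{-1}K$ for all $K\in\mathcal B$ and $a\in\Sigma$, are unions of members of $\mathcal B$.

The unions of members of $\mathcal B$ form a semilattice on which $\Sigma^*$ acts by derivatives. It contains all derivatives of $L$, and its join-irreducibles belong to $\mathcal B$. The next proposition is therefore a concrete form of the theorem of [10] that $\mathrm{ns}(L)$ is the least degree of an extension of the canonical boolean representation; see also [2].

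**Proposition 3.2.** *The least size of a basis for $L$ is $\mathrm{ns}(L)$.*

*Proof.* The languages accepted by the single states of an nfa form a basis. Conversely, a basis $\mathcal B$ is the state set of an nfa $N_{\mathcal B}$ with a transition $K\xrightarrow{a}K'$ iff $K'\subseteq a^{-1}K$. A state $K$ is initial iff $K\subseteq L$, and final iff $\varepsilon\in K$. By induction on the length of words, each state $K$ accepts exactly $K$. Hence $N_{\mathcal B}$ accepts $L$. ∎

**Example 3.3.** The minimal dfa for $2\mathbb N\cup3\mathbb N$ has six states. The five residue classes modulo $2$ and modulo $3$ form a basis. None of them is a derivative of the language, but every derivative is a join of two of them.

Birget's fooling set argument [3] takes the following form.

**Lemma 3.4.** *Let $(x_\alpha,y_\alpha)$ be pairs of words with $x_\alpha y_\alpha\in L$, such that for $\alpha\ne\beta$ one of $x_\alpha y_\beta$ and $x_\beta y_\alpha$ is not in $L$. Then every basis has pairwise distinct members $K_\alpha$ with*
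$$y_\alpha\in K_\alpha\subseteq x_\alpha^{-1}L .$$

*Proof.* The derivative $x_\alpha^{-1}L$ is a union of members, so $K_\alpha$ exists. If $K_\alpha=K_\beta$, then both mixed words lie in $L$. ∎

We turn to the source of hardness. A *constraint* consists of a *scope* of one to three boolean variables and a set of permitted tuples on that scope.

**Definition 3.5 (Split system).** A *split system* consists of variables $X=\{1,\dots,n\}$, two families $\mathcal C_1,\mathcal C_2$ of constraints, a *root* constraint in $\mathcal C_1$, and a set $M\subseteq X$ of *marked* variables, such that:

1. within each family, the scopes are pairwise disjoint;
2. the scopes of both families together form a connected hypergraph covering $X$;
3. no scope in $\mathcal C_1$ contains a marked variable.

A *solution* is a map $\xi\colon X\to\{0,1\}$ satisfying all constraints. A *hitting set* is a set $A\subseteq M$ such that every solution has $\xi(i)=1$ for some $i\in A$.

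The following is a variant of the succinct set cover problem of Umans [14].

**Proposition 3.6.** *Given a split system and $t<n$, it is $\Sigma_2^p$-hard to decide whether there is a hitting set of size at most $t$. This holds even if a hitting set of size $t+1$ is supplied.*

*Proof (Sketch).* The marked variables encode the existential block of a quantified formula, and a circuit tests the rest. Its gates form $\mathcal C_2$ and its wires form $\mathcal C_1$. ∎

## 4 Unary Languages

Following Stockmeyer and Meyer [13], we encode assignments by residues modulo primes. The obstacle is that a union of cycles of many prime lengths has an exponential period, whereas our language must have a small dfa. We therefore add a set $S$ that fills the relevant residue classes from some point on. The encoding then stays visible only on an initial segment, but every nfa has to respect that segment.

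**Definition 4.1.** Given a split system, a map $\xi\colon X\to\{0,1,\bot\}$ *respects* a constraint if its restriction to the scope is a permitted tuple, or if that restriction is constantly $\bot$ and the constraint is not the root.

By connectedness, a map that respects all constraints never takes the value $\bot$, and so it is a solution.

**Construction 4.2.** Fix a split system and $t<n$. We assume $n$ to be large, since small instances can be solved directly. Choose distinct primes
$$q_i\in[n^2,2n^2]\quad(i\notin M),\qquad q_i\in[n^8,2n^8]\quad(i\in M),$$
$$v_2\in[n^{10},2n^{10}],\qquad v_1\in[n^{29},2n^{29}],\qquad u\in[n^{40},2n^{40}].$$
We require the marked primes to lie in $[Q,(1+\frac1{2n})Q]$ for some integer $Q\in[n^8,2n^8]$. This is possible: if $[n^8,2n^8]$ is cut into $2n$ equal parts, one part contains at least $n$ primes.

Put $\gamma=v_1v_2$, and choose an integer $p\in[n^{1300},\,n^{1300}+u)$ with $\gamma p\equiv\frac{u+1}{2}\pmod u$. Let
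$$T=\gamma p,\qquad U=uv_1Q,\qquad k=T+\lfloor(t+\tfrac34)U\rfloor .$$

For $x\in\mathbb N$, let $\xi_x(i)$ be $x\bmod q_i$ if this residue is $0$ or $1$, and $\bot$ otherwise. Define
$$\begin{aligned}
F&=\{x: u\gamma\mid x\},\\
V_j&=\{x: uv_j\mid x,\ \xi_x\text{ fails to respect some constraint in }\mathcal C_j\}\qquad(j=1,2),\\
W&=\{x: u\mid x,\ v_2\nmid x,\ \xi_x(i)=1\text{ for some }i\in M\},\\
S&=\{x: \gamma\nmid x,\ \lfloor x/\gamma\rfloor\in p\mathbb N+(p+1)\mathbb N\},
\end{aligned}$$
and let $L=F\cup V_1\cup V_2\cup W\cup S$.

**Remark 4.3.**

1. A single cycle for $F$ would exceed the budget. Hence $F$ must be obtained as a join of shorter cycles, and this is where the hard question sits.
2. Each family $\mathcal C_j$ on its own is respected by maps that are $\bot$ almost everywhere, and such maps are encoded by small numbers. This is why the system is split. The two families act together only on $F$.

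**Theorem 4.4.** *Given a unary dfa for $L$ and a number $k$, the problem $\mathrm{ns}(L)\le k$ is $\Sigma_2^p$-complete.*

*Proof (Sketch).* Let $L$ and $k$ be as in Construction 4.2.

1. From $\gamma p^2$ on, $L$ has period $u\gamma$. So it has a dfa of polynomial size.
2. The set $S$ is accepted by Wielandt's graph [15] of two overlapping cycles, stretched by the factor $\gamma$. The sets $V_1,V_2,W$ are accepted by cycles of total length much less than $U$. Given a hitting set $A$, adding cycles of length $uv_1q_i$ for $i\in A$ covers $F$.
3. Conversely, $S$ forces a component with almost $T$ states, which cannot accept any word of $F$. The remaining states suffice for at most $t$ of the moduli $uv_1q_i$. A solution missed by these indices yields a word of $F$, and a component accepting that word also accepts a short word outside $L$. ∎

## 5 Finite Languages

For finite languages we force a collection of subautomata to be present and ask whether a further derivative is their join. Jiang and Ravikumar [9] use this principle in their PSPACE-hardness proof. To reach the second level of the hierarchy we add optional subautomata, each of which can be switched on at the price of one state.

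**Construction 5.1.** Fix a split system and $t<n$, and put $\ell=t+1+n$. We read a word in $\{0,1\}^\ell$ as $t+1$ padding bits followed by an assignment.

For a conjunction $\tau$ of literals, the *chain for $\tau$* has one state on each *level* $0,\dots,\ell$. Its transitions from level $s-1$ to level $s$ carry the bits that $\tau$ allows in position $s$. The *core* is the disjoint union of the following graphs, where a last index denotes the level:

- for each tuple forbidden by a constraint, the chain $m_{\tau,0},\dots,m_{\tau,\ell}$ for the conjunction $\tau$ describing that tuple;
- for each $i\in M$, the chain $d_{i,0},\dots,d_{i,\ell}$ for the literal $\xi(i)=1$;
- for each $i\in M$, a *stub* $c_{i,0},\dots,c_{i,t}$ whose transitions carry both bits;
- the chain $z_0,\dots,z_\ell$ for the empty conjunction.

The states $d_{i,s}$ with $s\le t+1$ are called *blocked*. Identify the core states with the numbers $1,\dots,r$ so that $z_0=r$. For $1\le e,f\le r$ put
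$$\mathrm{In}_e=\begin{cases}\{c_{i,s},d_{i,s}\}&\text{if }e=c_{i,s},\\ \{e\}&\text{otherwise,}\end{cases}\qquad
\mathrm{Out}_f=\begin{cases}\{f\}&\text{if $f$ is blocked,}\\ \{f,z_s\}&\text{if $f$ is unblocked, of level }s.\end{cases}$$
Let $\mathrm{Out}_0$ consist of all $m_{\tau,\ell}$ and all $d_{i,\ell}$. The language $L$ consists of the words $0^e1\,w\,10^f$ with $0\le e,f\le r$ such that

- **(a)** $e\ge1$, and $w$ labels a path in the core from $\mathrm{In}_e$ to $\mathrm{Out}_f$; or
- **(b)** $e=0$, $f\ge 1$, and $f$ is unblocked of level $|w|$; or
- **(c)** $e=f=0$ and $|w|=\ell$.

Note that a word determines $e$, $w$ and $f$. Finally, put $k=3r+2+t$.

**Theorem 5.2.** *Given a dfa for a finite language $L\subseteq\{0,1\}^*$ and a number $k$, the problem $\mathrm{ns}(L)\le k$ is $\Sigma_2^p$-complete.*

*Proof (Sketch).* Let $L$ and $k$ be as in Construction 5.1.

1. The core and two counters have $3r+2$ states. The words (c) can use the chains $m_\tau$ for free. To use the chain $d_i$ they must bypass its blocked part, which takes one extra state at the end of the stub $c_i$. So a hitting set $A$ gives an nfa with $3r+2+|A|$ states.
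2. Conversely, Lemma 3.4 accounts for $3r+2$ members of any basis. The padding is too long to be bridged by the at most $t$ others. Each of those can therefore only serve as a bypass, and together they determine a hitting set. ∎

**Remark 5.3.** Both theorems remain true if nfas must have a single initial state. In Section 4 the positive instances leave one state to spare, and the acceptors built in Section 5 have only one initial state.

## 6 Applications

### 6.1 Nondeterministic inputs

Every dfa is an nfa, and Lemma 2.2 covers nfa inputs. This determines the complexity of the usual minimization problem for both families.

**Corollary 6.1.** *Minimization is $\Sigma_2^p$-complete for unary nfas and for acyclic nfas over $\{0,1\}$.*

**Corollary 6.2.** *It is $\Pi_2^p$-complete to decide whether an acyclic nfa over $\{0,1\}$ is state-minimal.*

*Proof.* Membership follows from Lemma 2.2. For hardness, take the hitting set of size $t+1$ supplied by Proposition 3.6. Part (1) of the proof of Theorem 5.2 turns it into an acyclic nfa for $L$ with $k+1$ states. This nfa is minimal iff there is no hitting set of size at most $t$. ∎

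### 6.2 Nondeterministic syntactic complexity

The measure $\mathrm n\mu(L)$ of [10] is the least size of a subatomic nfa. Equivalently, it is the least size of a basis whose members are unions of syntactic congruence classes of $L$. Myers and Urbat [11] showed that $\mathrm n\mu(L)\le k$ is in NP when the syntactic monoid is given: such a basis can be guessed and checked as a family of subsets of the monoid.

The syntactic monoid of a unary language is no larger than its minimal dfa, and each is computable from the other in polynomial time. Theorem 4.4 thus separates the two measures computationally.

**Corollary 6.3.** *Given the syntactic monoid of a unary language, with its generator and accepting subset, the problem $\mathrm{ns}(L)\le k$ is $\Sigma_2^p$-complete. Unless $\mathrm{NP}=\Sigma_2^p$, it has no polynomial-time many-one reduction to the corresponding problem for $\mathrm n\mu$.*

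## 7 Conclusion and Future Work

We have shown that nfa minimization is $\Sigma_2^p$-complete for unary and for finite languages, whether the input is deterministic or not. In both proofs the hard step is to decide whether a simple language is a join of others, inside a semilattice much larger than the given dfa.

Our reductions concern exact minimization. The forced part of the automaton dominates its size, so they give no constant-factor hardness of approximation. It would be interesting to know how far the $O(\sqrt n)$ approximation ratio for unary dfas [7] can be improved. We have also made no attempt to lower the degree of the polynomial in Construction 4.2.

Finally, our unary languages have infinite complement, and the proof uses this to keep $F$ away from the large component. The case of cofinite unary languages is not covered.

## References

1. Amilhastre, J., Janssen, P., Vilarem, M.-C.: FA minimisation heuristics for a class of finite languages. In: WIA 1999. LNCS 2214. Springer (2001)
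2. Arbib, M.A., Manes, E.G.: Fuzzy machines in a category. Bull. Austral. Math. Soc. 13(2), 169–210 (1975)
3. Birget, J.-C.: Intersection and union of regular languages and state complexity. Inf. Process. Lett. 43(4), 185–190 (1992)
4. Brauer, A.: On a problem of partitions. Amer. J. Math. 64, 299–312 (1942)
5. Gramlich, G.: Probabilistic and nondeterministic unary automata. In: MFCS 2003. LNCS 2747, pp. 460–469. Springer (2003)
6. Gramlich, G., Schnitger, G.: Minimizing nfa's and regular expressions. J. Comput. Syst. Sci. 73(6), 908–923 (2007)
7. Gruber, H., Holzer, M.: Computational complexity of NFA minimization for finite and unary languages. In: LATA 2007 (2007)
8. Jiang, T., McDowell, E., Ravikumar, B.: The structure and complexity of minimal NFA's over a unary alphabet. Int. J. Found. Comput. Sci. 2(2), 163–182 (1991)
9. Jiang, T., Ravikumar, B.: Minimal NFA problems are hard. SIAM J. Comput. 22(6), 1117–1141 (1993)
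10. Myers, R.S.R., Milius, S., Urbat, H.: Nondeterministic syntactic complexity. In: FoSSaCS 2021. Springer (2021)
11. Myers, R.S.R., Urbat, H.: Syntactic minimization of nondeterministic finite automata. In: MFCS 2021 (2021)
12. Stockmeyer, L.J.: The polynomial-time hierarchy. Theor. Comput. Sci. 3(1), 1–22 (1976)
13. Stockmeyer, L.J., Meyer, A.R.: Word problems requiring exponential time. In: STOC 1973, pp. 1–9 (1973)
14. Umans, C.: Hardness of approximating $\Sigma_2^p$ minimization problems. In: FOCS 1999, pp. 465–474 (1999)
15. Wielandt, H.: Unzerlegbare, nicht negative Matrizen. Math. Z. 52, 642–648 (1950)

## A Appendix

We give the complete proofs of the three results sketched above.

### Proof of Proposition 3.6

It is $\Sigma_2^p$-hard to decide formulas $\exists b\in\{0,1\}^t\ \forall y\ \neg\varphi(b,y)$ with $t\ge1$ [12].

**(1)** Put $M=\{1,\dots,t\}\times\{0,1\}$. Build a circuit $\Psi(\sigma,y)$, where $\sigma\subseteq M$ is given by its characteristic vector, that accepts iff

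- $\sigma=\{(i,0),(i,1)\}$ for some $i$, or
- $\sigma=\{(i,1-b_i):1\le i\le t\}$ for some $b$ such that $\varphi(b,y)$ holds.

Call $A\subseteq M$ *good* if it meets $\sigma$ for every accepted input $(\sigma,y)$.

A good set with at most $t$ elements meets all $t$ pairs, so it equals $A_b=\{(i,b_i):1\le i\le t\}$ for some $b$. The set $A_b$ misses $\{(i,1-b_i'):1\le i\le t\}$ iff $b'=b$. Hence $A_b$ is good iff $\forall y\,\neg\varphi(b,y)$. Moreover, the set $\{(1,1)\}\cup\{(i,0):1\le i\le t\}$ of size $t+1$ is always good.

**(2)** Write $\Psi$ with NAND gates and with copy gates having one input and two outputs. We may assume that every circuit input feeds exactly one gate, that every gate output feeds at most one gate, and that every gate has a path to the circuit output.

Introduce one variable for each port of each gate. Each gate gives a constraint in $\mathcal C_2$ on its three ports. Each wire between two gates gives an equality constraint in $\mathcal C_1$. The root, also in $\mathcal C_1$, requires the output port of the circuit to be $1$. Mark the ports that receive the bits of $\sigma$.

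This is a split system with $n>t$. Its solutions are the accepting computations of $\Psi$, so its hitting sets are the good sets. ∎

### Proof of Theorem 4.4

Membership is Lemma 2.2. We show that Construction 4.2 is a reduction from the problem in Proposition 3.6. All its parameters are bounded by a fixed polynomial in $n$ and can be found by exhaustive search. We use two properties of $L$:

- **(P1)** Every element of $L\setminus S$ is a multiple of $u$. In particular, a multiple of $\gamma$ lies in $L$ iff it is a multiple of $u$.
- **(P2)** If $x\in S$ and $x<10T$, then $x\bmod T<10\gamma$.

Property (P1) is immediate from the definitions. For (P2), write $x=\gamma(jp+i)+c$ with $0\le i\le j$ and $0<c<\gamma$, and note that $j\le9$.

**(1) The dfa.** Every integer from $p^2$ on lies in $p\mathbb N+(p+1)\mathbb N$. So a number $x\ge\gamma p^2$ is in $L$ iff $\gamma\nmid x$ or $u\mid x$. Hence $L$ has a dfa with $\gamma p^2+u\gamma$ states, and this dfa is computable in polynomial time.

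**(2) A hitting set gives an nfa.** Let $A$ be a hitting set with $|A|\le t$. Take the disjoint union of the following automata.

- The automaton with states $0,\dots,T+\gamma-1$, transitions $s\to s+1$, and two further transitions from $T-1$ and from $T+\gamma-1$ to $0$. Its initial state is $0$ and its final states are $1,\dots,\gamma-1$. It accepts $S$.
- For each constraint in $\mathcal C_j$ with scope $Y$, a cycle of length $uv_j\prod_{i\in Y}q_i$. It accepts the multiples $x$ of $uv_j$ for which $\xi_x$ fails to respect that constraint. Together these cycles accept $V_1\cup V_2$.
- For each $i\in M$, a cycle of length $uv_2q_i$ accepting $\{x:u\mid x,\ v_2\nmid x,\ \xi_x(i)=1\}$. Together these cycles accept $W$.
- For each $i\in A$, a cycle of length $uv_1q_i$ accepting $\{x:uv_1\mid x,\ \xi_x(i)=1\}$. This set is contained in $F\cup W$.

All accepted words lie in $L$, and it remains to cover $F$. Let $x\in F$. If $\xi_x$ fails to respect some constraint, then $x\in V_1\cup V_2$. Otherwise $\xi_x$ is a solution, so $\xi_x(i)=1$ for some $i\in A$, and the last group accepts $x$.

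We count the states. The last group has at most $t(1+\frac1{2n})U\le(t+\frac12)U$ states. The cycles for $\mathcal C_1$ involve no marked prime, so they have at most $8n^7uv_1\le 8U/n$ states. The cycles for $\mathcal C_2$ and for $W$ have at most $2n\cdot8n^{24}uv_2\le32U/n^2$ states. For large $n$, these two amounts and $\gamma$ add up to at most $U/4-2$. The total is therefore at most $k-1$.

For the converse, let $N$ be an nfa for $L$ with at most $k$ states. Note that $k<2T-10\gamma$.

**(3) $N$ has a large component.** The number $x_0=2T+1$ lies in $S$, exceeds $k$, and is congruent to $2$ modulo $u$. An accepting run for $x_0$ contains a simple cycle, of some length $g_0\le k$. Thus $x_0+ig_0\in L$ for all $i\geq 0$.

At most one of the first four terms of this progression is a multiple of $u$, so two consecutive ones among them are not. By (P1) these two lie in $S$, and they are less than $10T$. By (P2), either $g_0<10\gamma$ or $|g_0-T|<10\gamma$.

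Suppose that $g_0<10\gamma$. All numbers $x_0+iug_0$ lie in $S$ by (P1). Since $ug_0<T/4$, one of them lies in $[\frac52T,\frac{11}4T]$, which contradicts (P2).

Hence $|g_0-T|<10\gamma$. Every multiple of $u$ has distance at least $\frac{u-1}2>10\gamma$ from $T$, so $u\nmid g_0$. Let $H$ be the component containing the cycle. It has more than $T-10\gamma$ states. The number of states outside $H$ is therefore less than
$$D:=(t+1)U .$$
For later use, note that $D\le u\gamma\le n^{80}$, because $nQ\le v_2$.

**(4) No accepting run for a word of $F$ visits $H$.** Suppose that an accepting run of length $x\in F$ visits a state of $H$. From that state there is a closed walk, of some length $c$, that meets the cycle of length $g_0$. So $N$ accepts $x+\gamma c+i\gamma g_0$ for all $i\ge0$.

These numbers are multiples of $\gamma$, so by (P1) they are all multiples of $u$. This is impossible, since $u\nmid\gamma g_0$.

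**(5) The set $A$.** Let $A$ consist of all $i\in M$ such that $uv_1q_i$ divides the period of some component other than $H$. A component responsible for $j\geq 1$ such indices has at least $uv_1Q^j\ge jU$ states. Hence $|A|\le t$.

We claim that $A$ is a hitting set. Suppose not, and let $\xi$ be a solution that vanishes on $A$. By the Chinese remainder theorem there is an $x\in F$ with $x>k$ and $\xi_x=\xi$. An accepting run for $x$ avoids $H$, by (4), and it visits a state $z$ of some other component. Let $g<D$ be the period of that component.

Take a shortest accepting run that avoids $H$, visits $z$, and has length congruent to $x$ modulo $g$. Record at each step its state, its length modulo $g$, and whether $z$ has been visited. No record repeats, so the run has length less than $2Dg\le2D^2$. By Lemma 2.1,
$$y\in L\quad\text{for all }y\ge4D^2\text{ with }y\equiv x\pmod g.\tag{$*$}$$

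**(6) A word that violates $(*)$.** Since $g<u\gamma$, one of the primes $u,v_1,v_2$ does not divide $g$. Let $v$ be the first such prime in this order. Put $j=1$ if $v=v_2$, and $j=2$ otherwise.

Let $Y=\{i:q_i\mid g\}$. Then $|Y|<40$, because $g<n^{80}$. Let $Y'$ be the union of $Y$, of all scopes in $\mathcal C_j$ that meet $Y$, and, if $j=1$, of the scope of the root. Then $|Y'|\le120$. As the scopes in $\mathcal C_j$ are pairwise disjoint, each of them is contained in $Y'$ or disjoint from it. Put
$$\Lambda=\operatorname{lcm}\Big(g,\ u\gamma,\ \prod_{i\in Y'}q_i\Big)\le n^{1240}.$$
The prime $v$ divides $\Lambda$ exactly once, and $g$ divides $\Lambda/v$. So the conditions
$$y\equiv1\pmod v,\qquad y\equiv x\pmod{\Lambda/v}$$
define a residue class modulo $\Lambda$, contained in the class of $x$ modulo $g$.

The interval $[\frac12T,\frac34T]$ contains $n^2$ consecutive members of this class. For $i\notin Y'$, the prime $q_i\ge n^2$ does not divide $\Lambda$, so at most two of these members have $\xi_y(i)\ne\bot$. Since $2n<n^2$, we can choose a member $y$ such that $\xi_y$ is $\bot$ outside $Y'$. On $Y'$ it agrees with $\xi$. Hence $\xi_y$ respects all constraints in $\mathcal C_j$.

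We have $y\notin S$ by (P2). There are three cases.

- If $v=u$, then $u\nmid y$, so $y\notin L$ by (P1).
- If $v=v_1$, then $v_1\nmid y$ and $v_2\mid y$, so $y\notin F\cup V_1\cup W$. Also $y\notin V_2$, since $\xi_y$ respects $\mathcal C_2$.
- If $v=v_2$, then $v_2\nmid y$, so $y\notin F\cup V_2$. Also $y\notin V_1$, since $\xi_y$ respects $\mathcal C_1$. The scopes in $\mathcal C_1$ contain no marked variable and $uv_1\mid g$, so $Y'\cap M=Y\cap M\subseteq A$. Thus $\xi_y(i)\ne1$ for all $i\in M$, and $y\notin W$.

In every case $y\notin L$. Since $y\ge T/2>4D^2$, this contradicts $(*)$. So $A$ is a hitting set. ∎

### Proof of Theorem 5.2

Membership is Lemma 2.2. We show that Construction 5.1 is a reduction from the problem in Proposition 3.6.

**(1) A hitting set gives an nfa.** For $A\subseteq M$, define an nfa $N_A$ as follows.

For each $i\in A$, add to the core a state $d_i'$. It is reached from $c_{i,t}$ on both bits, has the same outgoing transitions as $d_{i,t+1}$, and belongs to no set $\mathrm{Out}_f$. Let $\mathrm{In}_0$ consist of $z_0$, all $m_{\tau,0}$, and all $c_{i,0}$ with $i\in A$. Then add states $E_0,\dots,E_r$ and $G_0,\dots,G_r$ with transitions
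$$E_e\xrightarrow{0}E_{e+1},\qquad E_e\xrightarrow{1}\mathrm{In}_e,\qquad \mathrm{Out}_f\xrightarrow{1}G_f,\qquad G_{f+1}\xrightarrow{0}G_f .$$
The state $E_0$ is initial and $G_0$ is final. The nfa is acyclic and has $3r+2+|A|$ states. It accepts $0^e1w10^f$ iff $w$ labels a path from $\mathrm{In}_e$ to $\mathrm{Out}_f$, and it accepts no words of another form.

Let $e\ge1$. A path through $d_i'$ starts at $c_{i,s}=e$ for some $s$. It can be replaced by a path from $d_{i,s}\in\mathrm{In}_e$ with the same label and the same end. So exactly the words (a) are accepted.

Let $e=0$. No blocked state is reachable from $\mathrm{In}_0$. For $f\ge1$, the accepted words are therefore among the words (b), and the chain $z$ accepts all of these. For $f=0$, the word is accepted iff $|w|=\ell$ and its assignment violates a constraint or has $\xi(i)=1$ for some $i\in A$. If $A$ is a hitting set, these are all the words (c), and $N_A$ accepts $L$.

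**(2) The dfa.** In $N_\emptyset$, replace $\mathrm{In}_0$ by the first state of a fresh copy of the chain $z$. Put its state of level $s$ into $\mathrm{Out}_f$ for all unblocked $f$ of level $s$, and put its last state into $\mathrm{Out}_0$. The resulting nfa accepts $L$.

After reading $0^e$, it occupies at most the state $E_e$. After reading $0^e1w$, it occupies at most two states of chains or stubs, together with a set of states $G_f$. That set is determined by the at most two chain or stub states occupied before the last $1$, and by the number of zeros read since. It is empty if this number exceeds $r$. So only polynomially many subsets are reachable, and the subset construction runs in polynomial time.

For the converse, let $\mathcal B$ be a basis for $L$ with at most $k$ members.

**(3) Pinned members.** Consider the following $3r+2$ pairs of words, whose concatenations all lie in $L$:
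$$\begin{array}{lll}
\text{type I:}&(0^e,\ 0^{r-e}110^r)&0\le e\le r,\\
\text{type II:}&(0^j1,\ 10^j)&1\le j\le r,\\
\text{type III:}&(0^r110^{r-f},\ 0^f)&0\le f\le r.
\end{array}$$
They satisfy the hypothesis of Lemma 3.4:

- For two pairs of different types, one mixed word has fewer than two letters $1$.
- For two pairs of type I, one mixed word has more than $r$ leading zeros. For two pairs of type III, one has more than $r$ trailing zeros.
- For $j\ne j'$, the word $0^j110^{j'}$ lies in $L$ only if $j$ is in the chain $z$ and $j'$ is not, or if $j=c_{i,s}$ and $j'=d_{i,s}$. This cannot hold in both directions.

Fix the $3r+2$ members given by the lemma and call them *pinned*. Call the at most $t$ other members *spare*.

**(4) The set $A$.** Say that a spare member $K$ *serves* $i\in M$ if $K\subseteq(0^e1v)^{-1}L$ for some $e=c_{i,s}$ and some $v\in\{0,1\}^{t+1-s}$. In that case, by (a),
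$$\xi1\in K\ \text{ implies }\ \xi(i)=1\qquad\text{for all }\xi\in\{0,1\}^n,\tag{$**$}$$
because every path from $\mathrm{In}_e$ to $\mathrm{Out}_0$ lies in the chain $d_i$.

For each spare member that serves some index, choose one such index. Let $A$ be the set of chosen indices. Then $|A|\le t$.

**(5) $A$ is a hitting set.** Suppose that $\xi$ is a solution vanishing on $A$, and put $w=0^{t+1}\xi$. The word $1w1$ lies in $L$. Take an accepting run for it in $N_{\mathcal B}$, and let $K_s$ be the state reached after $1w_{\le s}$. Thus
$$w_{>s}1\in K_s\subseteq(1w_{\le s})^{-1}L .$$

We claim that if $s\le t+1$ and $K_s$ is pinned, then its pair $(x,y)$ is the pair of type II of a stub state $c_{i,s}$. Indeed, both $1w_{\le s}\,y$ and $x\,w_{>s}1$ lie in $L$.

- For type I, the first word has $e=0$, $f=r$ and a nonempty middle part. This contradicts (b), since $z_0$ has level $0$.
- For type III, the second word has $e=r$ and $f=0$. This contradicts (a), since no path leads from $z_0$ to $\mathrm{Out}_0$.
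- For type II with index $j$, the first word shows that $j$ is unblocked and of level $s$. In particular, $j$ is not in a chain $d_i$. The second word shows that $w_{>s}$ labels a path from $\mathrm{In}_j$ to $\mathrm{Out}_0$. This excludes $j=z_s$. It also excludes $j=m_{\tau,s}$, because $\xi$ contains no forbidden tuple. So $j=c_{i,s}$ for some $i$.

This proves the claim. Stubs end at level $t$, so $K_{t+1}$ is spare.

The states $K_0,\dots,K_t$ are pairwise distinct, since $L$ is finite. Hence some $K_s$ with $s\le t$ is pinned, and by the claim it belongs to a stub state $e=c_{i,s}$. With $v=0^{t+1-s}$ we get
$$K_{t+1}\subseteq v^{-1}K_s\subseteq(0^e1v)^{-1}L .$$
So $K_{t+1}$ serves some index, and therefore it serves some $i'\in A$. Since $\xi1\in K_{t+1}$, property $(**)$ gives $\xi(i')=1$, a contradiction. ∎
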